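# The Yanuka–Englman formula as an upper bound for mixed site-bond directed percolation

Claude

*Autonomous unpublished manuscript*

**Abstract**

Tretyakov and Inui found by simulation that the critical line of mixed site-bond directed percolation lies slightly below the curve $\ln s/\ln p_s+\ln b/\ln p_b=1$, where $p_s$ and $p_b$ are the pure site and bond thresholds. They suggested that this curve is an upper bound. We prove that it is a strict upper bound on every directed lattice whose degree exceeds an absolute constant, whatever the dimension and the set of allowed steps. This includes spread-out lattices in 1+1 and 2+1 dimensions. We also estimate the deviation from both sides. The two nearest-neighbour lattices used in the simulations remain open.

classification numbers: 0250, 0520, 6460

---

In mixed site-bond percolation [1], each site is open with probability $s$ and each bond with probability $b$, all independently. One asks whether open sites joined by open bonds form an infinite cluster. The model interpolates between site percolation ($b=1$) and bond percolation ($s=1$), and it describes gelation or the spread of an infection in a diluted medium.

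We consider the directed version [2]. Let $S\subset\mathbb Z^D$ be a set of $d\ge2$ steps. The sites are the pairs $(x,n)$ with $x\in\mathbb Z^D$ and *level* $n\ge0$, and a bond leads from $(x,n)$ to $(x+e,n+1)$ for each $e\in S$. Table 1 lists the usual examples. A path is open if all its sites and bonds are open. We write $p_s$ and $p_b$ for the pure thresholds, and $s_c(b)$, $p_b\le b\le1$, for the critical line.

Rigorous information on this line is limited. Hammersley [3] proved that $p_b\le b\,s_c(b)\le p_s$. Chayes and Schonmann [4] bounded its slope in the undirected model. For the directed square lattice there are explicit bounds by Liggett [5] and by Katori and Tsukahara [6].

For undirected lattices, Yanuka and Englman [7] proposed the interpolation formula

$$s_{YE}(b)=p_s^{\,1-\ln b/\ln p_b}. \tag{1}$$

Tretyakov and Inui [8] tested it on the directed square and simple cubic lattices. They detected a small deviation of constant sign and raised the problem of proving $s_c\le s_{YE}$. Tarasevich and van der Marck [9] later observed the same sign on many undirected lattices. We know of no proof for any of the lattices defined above.

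Our aim is to prove this inequality for all lattices of large degree. Let $r(z)$ be the number of pairs $(e,e')\in S^2$ with $e+e'=z$, and put

$$\sigma=d^{-3}\sum_z r(z)^2\in[1/d,1],\qquad \varepsilon=\ln(dp_s),\qquad \varepsilon'=\min(\varepsilon,1).$$

**Theorem.** *There are absolute constants $d_0$ and $c>0$ such that the following holds for every $D\ge1$ and every $S\subset\mathbb Z^D$ with $d\ge d_0$. We have $\varepsilon\ge c\sigma$, and for $p_b\le b\le1$,*

$$c\,\varepsilon'(1-b)\Big(1-\frac{\ln b}{\ln p_b}\Big)\le\ln\frac{s_{YE}(b)}{s_c(b)}\le\varepsilon\Big(1-\frac{\ln b}{\ln p_b}\Big). \tag{2}$$

*In particular, $s_c(b)<s_{YE}(b)$ whenever $p_b<b<1$. Moreover,*

$$0\le\ln\big(d\,b\,s_c(b)\big)\le\varepsilon'd^{-c}\qquad\text{for }p_b\le b\le d^{-1/2}. \tag{3}$$

To locate the line we estimate its slope, which is a ratio of pivotal counts. The usual local modification method [10] does not carry over directly to directed paths (see [11]). We use instead a sum rule, obtained by inserting extra levels between two independent clusters and summing over their relative position. Sturm and Swart [12] used such a pair of clusters to differentiate the growth rate of the contact process. The conditioning in Lemma 4 follows the occupancy method for the hard-core model [13]. Throughout, $d$ is large, and $c,C$ are positive absolute constants that may change from line to line.

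We first express the slope. Put $t=sb$ and $\lambda=dt$. Let $Z_n$ be the mean number of sites of level $n$ joined to the origin by an open path, and let $\chi=\sum_{n\ge3}Z_n$. The sequence $Z_n/s$ is submultiplicative and at most $\lambda^n$. Hence $\chi<\infty$ exactly when $Z_n<s$ for some $n$. We call such points $(s,b)$ *subcritical*. They form an open set, on which $Z_n$ decays exponentially, locally uniformly.

Suppose the origin is joined to a target $(x,n)$. A site or bond is *red* if it lies on every open path from the origin to the target. A red site is a *junction* if these paths enter it by at least two different bonds, and a *fork* if they leave it by at least two. Let $R$ and $J$ be the mean numbers of red sites and of junctions, summed over all targets with $n\ge3$.

Every red site except the first is either a junction or the head of a red bond, but not both. The same holds with the direction reversed, so the sum for forks also equals $J$. Russo's formula gives $s\,\partial_s\chi=R$ and $b\,\partial_b\chi=R-\chi-J$. Regarding $X=\chi/s$ as a function of $t$ and $b$, we obtain at subcritical points

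$$\frac{\partial X}{\partial\ln t}=\frac{R-\chi}{s},\qquad \frac{\partial X}{\partial\ln b}=-\frac Js. \tag{4}$$

The level curves of $X$ in the plane $(\ln b,\ln t)$ therefore have slope

$$\rho=\frac{J}{R-\chi}\in[0,1].$$

Both ends of a path are red, so $J/R\le\rho\le2J/R$.

By sharpness of the transition [14, 15], $s_c(b)=\sup\{s\le1:\chi<\infty\}$. To apply this to the mixed model, replace each site by a directed bond. Wherever $\chi=\infty$, the argument of [15] shows that the probability $\vartheta_n$ of reaching level $n$ satisfies
$$(1-s)\partial_s\vartheta_n+(1-b)\partial_b\vartheta_n\ge s(1-\vartheta_n).$$
The head of a pivotal open bond is a pivotal open site, so $b\,\partial_b\vartheta_n\le s\,\partial_s\vartheta_n$. Integration in $s$ then gives percolation above the supremum.

Set

$$y=\ln(1/b),\qquad Y=\ln(1/p_b),\qquad F(y)=\ln\big(d\,b\,s_c(b)\big).$$

In these coordinates, (1) is the chord joining the ends of the graph of $F$.

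**Lemma 1.** *On $[0,Y]$ the function $F$ is nonnegative, nonincreasing and 1-Lipschitz, with $F(0)=\varepsilon$ and $F(Y)=\ln(dp_b)$. Suppose that $\alpha_1\le\rho\le\alpha_2$ at all subcritical points with $s<1$ near the critical point with coordinate $y\in(0,Y)$. Then $\alpha_1\le-F'(y)\le\alpha_2$ if the derivative exists.*

*Proof.* We may assume $0\le\alpha_1\le\alpha_2\le1$. Start at a subcritical point and move along a straight line in the plane $(\ln b,\ln t)$, either to the right with slope $\alpha_1$ or to the left with slope $\alpha_2$. By (4), $X$ does not increase while it is finite. Since $X$ is lower semicontinuous and the subcritical set is open, $X$ stays finite. In particular, the line cannot reach $s=1$ while $b\ge p_b$. Starting just below the critical line, we obtain the corresponding bounds on the difference quotients of $F$.

The values $\alpha_1=0$, $\alpha_2=1$ are admissible everywhere, which gives monotonicity and the Lipschitz bound. Moving with slope $0$ from the points $s=1$, $b<p_b$ shows that $s_c(p_b)=1$. Finally, $F\ge0$ because all points with $\lambda<1$ are subcritical. ∎

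We now derive the sum rule. In Lemmas 2–5 the point $(s,b)$ is subcritical and $s<1$.

Fix $k\in\{1,3\}$, and take $m,m'\ge0$ with $m+k+m'\ge3$. Let $A$ be the set of $x$ for which some path from the origin to $(x,m)$ is open, except possibly at its last site. Independently, let $B$ be the set of $x$ for which some path from $(x,0)$ to $(0,m')$ is open, except possibly at its first site.

Take a further independent *slab* with levels $0,\dots,j$. A *candidate* is a path in the slab from $A\times\{0\}$ to $(B+x)\times\{j\}$, and a *crossing* is an open candidate. Let $Q_j(x)$ be the probability, given $A$ and $B$, that there is no crossing. Then

$$Z_{m+j+m'}=E\sum_x\big(1-Q_j(x)\big). \tag{5}$$

The number of candidates with steps $e_1,\dots,e_j$ is $K(x-e_1-\dots-e_j)$, where $K(x)=|A\cap(B+x)|$.

For $j=k$, the slab represents levels $m,\dots,m+k$ of a connection to the target $(x,m+k+m')$. The crossings are exactly the portions of open paths to the target that lie in the slab, so red sites, junctions and forks can be read off from them. Write

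$$\langle g\rangle=\sum_{m,m'}E\sum_xQ_k(x)\,g(x).$$

**Lemma 2.** *For $0\le j<k$ and any finitely supported probability distribution $\nu$ on $\mathbb Z^D$,*

$$\langle-\ln Q_k\rangle\le\Big\langle-\sum_z\nu(z)\ln Q_j(\cdot-z)\Big\rangle .$$

*Proof.* The inequality of arithmetic and geometric means, followed by $e^a\ge1+a$, gives

$$\sum_z\nu(z)Q_j(x-z)-Q_k(x)\ \ge\ Q_k(x)\Big[\sum_z\nu(z)\ln Q_j(x-z)-\ln Q_k(x)\Big].$$

Sum over $x$ and take expectations. By (5), the left side becomes $Z_{n+k}-Z_{n+j}$, where $n=m+m'$. Summing over $m,m'$ gives
$$\sum_{n\ge3-k}(n+1)(Z_{n+k}-Z_{n+j}),$$
which is nonpositive by a shift of the index.

All sums converge absolutely. Indeed, by Harris' inequality each $-\ln Q$ is at most a fixed multiple of the number of candidates, and $E\sum_xK(x)=E|A|\,E|B|$ is summable over $m,m'$. ∎

The next two lemmas bound the slope from below.

**Lemma 3.** *If $\lambda\le40$, then $\rho\ge c\,[1-(1+st)\lambda^{-2}]$.*

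*Proof.* Take $k=3$ and write $Q=Q_3(x)$. Each candidate is open with probability $st^3$. Given $A$ and $B$, let $\mu$ be the mean number of crossings, and let $\Delta$ be the mean number of ordered pairs of distinct crossings that share a site. Janson's inequality [16] states that $-\ln Q\ge\mu-\Delta/2$.

Let $H\subset S^2$ have $\eta d^2>0$ elements. Let $\mu_H$ be the part of $\mu$ due to candidates with $(e_1,e_2)\in H$. The number of candidates depends only on the sum of the steps, so the condition $(e_2,e_3)\in H$ gives the same value.

By Harris' inequality,
$$-\ln Q_1(x)\le\kappa\,st\sum_{e\in S}K(x-e),\qquad \kappa=\frac{|\ln(1-st)|}{st}\le1+st.$$
Apply Lemma 2 with $j=1$, taking for $\nu$ the law of $e_1+e_2$ when $(e_1,e_2)$ is uniform in $H$. This gives

$$\langle\mu\rangle-\tfrac12\langle\Delta\rangle\le\frac{\kappa}{\eta\lambda^2}\langle\mu_H\rangle. \tag{6}$$

We claim that

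$$cR\le\langle\mu\rangle\le CR,\qquad\langle\Delta\rangle\le CJ. \tag{7}$$

For a set $V$ of at most seven slab sites, let $Q^V\ge Q$ be the probability that no crossing avoids $V$. Let $I_V$ be the event that no crossing avoids $V$ and no open bond of the slab joins a site of $V$ to an open site outside $V$. By Harris' inequality,
$$P(I_V)\ge(1-t)^{14d}Q^V\ge cQ^V.$$
The event $I_V$ does not depend on the sites of $V$ or the bonds between them. On $I_V$, every crossing lies in $V$.

First let $V$ be the set of sites of a candidate $\pi$. If $I_V$ occurs and $\pi$ is not open, there is no crossing. Hence $Q\ge(1-st^3)P(I_V)$, and so $Q^V\le CQ$. If a given level of the slab contains a red site, then some candidate is open and no crossing avoids it. This has probability at most $C\mu Q$. Every level of every connection lies in some slab, so $R\le C\langle\mu\rangle$.

Conversely, if $\pi$ is open and $I_V$ occurs, then $\pi$ is the only crossing and its first site is red. These events are disjoint for different $\pi$, so $\langle\mu\rangle\le CR$.

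Now let $V$ be the union of two distinct candidates $\pi,\pi'$ that share a site. The event that both are open and $I_V$ occurs has probability at least $cQ\,P(\pi,\pi'\text{ open})$. On this event, $V$ is exactly the set of sites lying on crossings, so at most $16^2$ such events occur together. Some level has one site of $V$ while an adjacent level has two, and that single site is a junction or a fork. Each site belongs to at most four slabs. Therefore $\langle\Delta\rangle\le CJ$, which proves (7).

With $H=S^2$, (6) reads $(1-\kappa\lambda^{-2})\langle\mu\rangle\le\langle\Delta\rangle/2$, and (7) completes the proof. ∎

**Lemma 4.** *If $\lambda\ge32$, $s\le1/2$ and $t\le1/8$, then $\rho\ge c$.*

*Proof.* Take $k=1$. The candidates are the edges of a bipartite graph with degrees at most $d$ and with $N=\sum_eK(x-e)$ edges. For a site $v$ of this graph, let $T_v$ be the number of open neighbours joined to it by open bonds.

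Let $P^*$ be the law of the slab conditioned on having no crossing. Let $\beta_0$ and $\delta_0$ be the $P^*$-mean numbers of lower sites with $T_v\ge1$ and with $T_v\ge2$. Define $\beta_1$ and $\delta_1$ in the same way for upper sites.

Opening a site $v$ with $T_v\ge1$ in a configuration without crossings makes it red. It becomes a fork or a junction exactly when $T_v\ge2$. This operation is a bijection, and it multiplies probabilities by $s/(1-s)$. Hence, for $i=0,1$,

$$\frac{s}{1-s}\langle\beta_i\rangle=R-\chi,\qquad\frac{s}{1-s}\langle\delta_i\rangle=J. \tag{8}$$

Let $M$ be the number of lower sites with $T_v\ge1$. It does not depend on the states of the lower sites, so $Q_1=E(1-s)^M$ and $1/Q_1=E^*(1-s)^{-M}$. Jensen's inequality gives $-\ln Q_1\ge|\ln(1-s)|\,\beta_0$. Since $Q_0=(1-s)^K$, Lemma 2 with $j=0$ and $\nu$ uniform on $S$ yields

$$\langle\beta_0\rangle\le\langle N\rangle/d. \tag{9}$$

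It remains to bound $N$. Call a neighbour of $v$ *tied for $v$* if it has an open bond to an open neighbour other than $v$, and *free for $v$* otherwise. Let $f_v$ and $g_v$ be the numbers of free and tied neighbours.

Condition on everything except the states of $v$, of its neighbours, and of the bonds at $v$. This determines $f_v$ and $g_v$. Under $P^*$ the tied neighbours are closed. Thus, for $i\ge1$, the conditional probability that $T_v=i$ lies between $1-s$ and $1$ times $P(\mathrm{Bin}(f_v,t)=i)$.

Write $q_1$ and $q_2$ for the conditional probabilities that $T_v\ge1$ and $T_v\ge2$. If $tf_v\le1/4$, then $tf_v/4\le q_1\le1/4$. Otherwise $q_2\ge c$, because $t\le1/8$. In both cases,

$$\frac{f_v}{d}\le\frac{4q_1}{\lambda}+Cq_2,\qquad q_1\le\frac14+Cq_2. \tag{10}$$

Consider an edge with lower end $u$ and upper end $v$. It is counted in $f_u$ or in $f_v$, or else each end is tied for the other. In the last case it is counted in $g_v1_{\{T_v\ge1\}}$. Also, $g_v\le d$, and the sum of $g_v$ over upper sites is at most $dM$. Taking expectations and using (10),

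$$\frac Nd\le\frac4\lambda(\beta_0+\beta_1)+\frac14\beta_0+C(\delta_0+\delta_1).$$

Since $\lambda\ge32$, (8) and (9) give $\langle\beta_0\rangle\le\frac12\langle\beta_0\rangle+C\langle\delta_0\rangle$. Hence $\rho=\langle\delta_0\rangle/\langle\beta_0\rangle\ge c$. ∎

Near the bond end of the line we need an upper bound on the slope. We will use the estimate

$$1-(1-p)^n\le np-c\,n(n-1)p^2\qquad(p\le\tfrac12,\ np\le2), \tag{11}$$

which holds because $np-[1-(1-p)^n]\ge P(\mathrm{Bin}(n,p)=2)$.

**Lemma 5.** *Let $h\ge4$ be an integer. If $b$ is below a small absolute constant and $1-1/d\le\lambda\le1+2/h$, then*

$$\rho\le C\big(b\sqrt\sigma+b\sigma\sqrt h+1/h\big).$$

*Proof.* Fix a target and a site $v$, and order the paths from the origin to $v$. Condition on a given path $\gamma$ being open. Condition also on all sites at or above the level of $v$, and on the bonds leaving them. The event that $v$ is red and $\gamma$ is the first open path to $v$ is then decreasing in the remaining variables.

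If $v$ is a junction, there is a *bypass*: a path of length $j\ge2$ from a site of $\gamma$ to $v$ whose bonds and interior sites are open and not on $\gamma$. The existence of a bypass is an increasing event. By Harris' inequality, its probability given that $v$ is red and $\gamma$ is first is at most its unconditioned probability.

Let $P_j$ be the law of the sum of $j$ uniform steps from $S$. A bypass of length $j$ exists with probability at most
$$b\lambda^{j-1}d\,P_j(z),$$
where $z$ is the sum of the last $j$ steps of $\gamma$. We treat three ranges of $j$.

*Lengths $3\le j\le h$.* Since $\sum P_1^2=1/d$ and $\sum P_2^2=\sigma/d$, the Cauchy–Schwarz inequality gives $P_3\le\sqrt\sigma/d$ and $P_4\le\sigma/d$.

Kesten's inequality [17] states that a sum of $n$ i.i.d. integer variables with largest atom $q\le1/2$ has largest atom at most $Cq/\sqrt n$. Apply it to blocks of four steps, after a homomorphism $\mathbb Z^D\to\mathbb Z$ that is injective on the support of $P_4$. This gives $P_j\le C\sigma/(d\sqrt j)$ for $j\ge4$. As $\lambda^h\le e^2$, these lengths contribute at most $C(b\sqrt\sigma+b\sigma\sqrt h)$.

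*Lengths $j>h$.* These contribute at most $\theta_h$, the probability that a given site ends an $h$-step path whose bonds and other sites are open. Harris' inequality and (11) give
$$\theta_{i+1}\le1-(1-t\theta_i)^d\le\lambda\theta_i-c\,\theta_i^2.$$
Hence $1/\theta_{i+1}\ge1/(\lambda\theta_i)+c$, and so $\theta_h\le C/h$.

*Length $j=2$.* Here the bound is $b\lambda\,r(z)/d$. Let
$$H=\{(e,e'):r(e+e')\le2d\sqrt\sigma\}.$$
The mean of $r(e+e')$ over $S^2$ is $\sigma d$, so $\eta\ge1-\sqrt\sigma/2$ by Markov's inequality. The contribution is at most $3b\sqrt\sigma$ if the last two steps of $\gamma$ form a pair in $H$, and at most $2b$ otherwise.

Let $R'$ be the part of $R$ due to red sites of the latter kind. Adding the three ranges,

$$J\le C\big(b\sqrt\sigma+b\sigma\sqrt h+1/h\big)R+2bR'. \tag{12}$$

Each site counted in $R'$ lies at level 2 or 3 of some slab with $k=3$, on a crossing with $(e_1,e_2)\notin H$ or $(e_2,e_3)\notin H$. The bound $Q^V\le CQ$ from Lemma 3 therefore gives $R'\le C\langle\mu-\mu_H\rangle$. By (6) and (7),

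$$\langle\mu-\mu_H\rangle\le\Big(1-\frac{\eta\lambda^2}{\kappa}\Big)\langle\mu\rangle+C\langle\Delta\rangle\le C\sqrt\sigma\,R+CJ.$$

Here we used $\kappa\le1+2/d$ and $1/d\le\sqrt\sigma$. Insert this in (12). For small $b$, the term $CbJ$ can be absorbed into the left side. ∎

The last ingredient is a rough estimate of the site threshold.

**Lemma 6.** $c\sigma\le\varepsilon\le\ln(4\ln d)$.

*Proof.* For the lower bound take $b=1$ and $s=p_s\ge1/d$. We may assume $\lambda\le2$. This point is not subcritical, so $Z_2\ge s$. By (11),

$$1\le\frac{Z_2}{s}=\sum_zs\big[1-(1-s)^{r(z)}\big]\le\lambda^2-cs^3\sum_zr(z)(r(z)-1).$$

We have $\sum r=d^2$, and $\sum r^2\ge2d^2-d$ because $e+e'=e'+e$. The last sum is therefore at least $\sigma d^3/3$. Hence $\lambda^2\ge1+c\sigma$.

For the upper bound take $b=1$ and $s=4(\ln d)/d$. Choose a homomorphism $\varphi:\mathbb Z^D\to\mathbb Z$ that is injective on $S$, and let $W$ be the diameter of $\varphi(S)$. Remove from $S$ the step with the smallest value of $\varphi$ to get $S_+$, and the step with the largest value to get $S_-$. The means of $\varphi$ on $S_\pm$ are $v\pm u$ for some $v$, with $u=W/(2d-2)$.

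Use the coordinate $\xi=\varphi(x)-nv$, and put $\tau=d^3$ and $\ell=\tau u/2$. Window $i$ is the set where $|\xi-i\ell|\le\ell/4$.

Start at an open site in window $i$ and prescribe $\tau$ signs. At each step, move to a uniformly chosen open site among those reached by $S_+$ or $S_-$, according to the sign. The walk gets stuck with probability at most $\tau(1-s)^{d-1}=o(1)$. Given that it does not, its steps are independent and uniform on the prescribed sets.

The signs can be chosen so that the mean final position is within $u$ of $(i+1)\ell$, or within $u$ of $(i-1)\ell$. By Kolmogorov's inequality, the walk deviates from its mean trajectory by more than $\ell/8$ with probability at most $64\tau W^2/\ell^2\le1024/d$.

Thus, with probability $1-o(1)$ uniformly in $S$, both windows $i\pm1$ are reached $\tau$ levels later by open paths inside $|\xi-i\ell|<3\ell$. Given the earlier levels, these events use disjoint sets of sites for windows at least six apart. The standard comparison with finitely dependent directed percolation [18] gives an infinite open path with positive probability. ∎

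We can now compare the critical line with formula (1).

*Proof of the Theorem.* By Lemmas 1 and 6,
$$\varepsilon'\ge c\sigma\ge c/d,\qquad 0.95\ln d\le Y\le\ln d.$$

Put $y_1=\frac12\ln d$. For $y\le y_1$, the critical point has $1\le\lambda\le4\ln d$, $s\le4(\ln d)/\sqrt d$ and $st\le d^{-1.4}$. Lemmas 1, 3 and 4 give $-F'\ge c\min(F,1)-Cd^{-1.4}$ almost everywhere. So, for an absolute constant $c_1>0$,

$$-F'\ge c_1\min(F,1)\qquad\text{a.e. where }y\le y_1\text{ and }F\ge\varepsilon'd^{-1/4}. \tag{13}$$

Thus $F$ falls to $\varepsilon'$ within a distance $\varepsilon/c_1\le\frac14\ln d$. It then decays at exponential rate at least $c_1$, until it reaches $\varepsilon'd^{-1/4}$ or $y$ reaches $y_1$. With $a=\min(c_1/8,1/10)$ we obtain

$$F(y)\le\varepsilon'd^{-2a}\qquad(y\ge y_1), \tag{14}$$

which is (3).

For $y\ge0.9\ln d$, apply Lemma 5 with $h=\lceil d^a/\varepsilon'\rceil\le Cd^{1.1}$. By (14), the critical point has $1\le\lambda<1+2/h$, so the lemma applies near it. Since $b\le d^{-0.9}$ and $1/d\le\sigma\le C\varepsilon'$,

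$$-F'\le C\big(\sigma d^{-0.4}+\sigma d^{-0.35}+\varepsilon'd^{-a}\big)\le C\varepsilon'd^{-a}.$$

Integrate this bound when $y\ge0.9\ln d$. For smaller $y$, use (14) and $Y-y\ge1$. We get

$$F(y)-F(Y)\le C\varepsilon'd^{-a}(Y-y)\qquad(y_1\le y\le Y). \tag{15}$$

The quantity to be estimated in (2) is

$$G(y)=\ln\frac{s_{YE}}{s_c}=\big(\varepsilon-F(Y)\big)\Big(1-\frac yY\Big)-\big(F(y)-F(Y)\big).$$

The upper bound in (2) follows from $F(y)\ge F(Y)\ge0$. For $y\ge y_1$, (14) and (15) give

$$G(y)=\big(1+O(d^{-a}\ln d)\big)\,\varepsilon\,(1-y/Y), \tag{16}$$

which implies the lower bound.

For $y\le y_1$, use $G(y)\ge\varepsilon-F(y)-\varepsilon y/Y$. If $F(y)<\varepsilon'/10$, then $G(y)\ge0.35\,\varepsilon$, because $y/Y<0.55$. Otherwise (13) gives $\varepsilon-F(y)\ge c_1\varepsilon'y/10$, while Lemma 6 gives $\varepsilon/Y\le c_1\varepsilon'/20$. Then $G(y)\ge c_1\varepsilon'y/20$. Since $1-b\le\min(y,1)$, the lower bound in (2) holds in both cases. ∎

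In conclusion, the inequality suggested in [8] holds strictly on all directed lattices of degree at least $d_0$. In particular, it holds on spread-out lattices of large range in every dimension, and on simple and body-centred lattices of high dimension.

The formula is a bound but is not in general asymptotically exact. On spread-out lattices of fixed dimension $\sigma$ is bounded below, so by (16) formula (1) overestimates $s_c(d^{-1/2})$ by a factor that stays away from 1 as the range grows. As a by-product, (3) gives $dp_b=1+O(d^{-c})$ uniformly in $S$ and $D$.

We have not computed $d_0$, and the value produced by this proof would be very large. The argument does not settle the inequality for the square and simple cubic lattices ($d=2,3$), where the evidence remains the simulations of [8].

## Table 1

Examples of directed lattices in $D+1$ dimensions. The Theorem applies to each of them once $d\ge d_0$.

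| lattice | $S$ | $d$ | $\sigma$ |
|---|---|---|---|
| simple (square for $D=1$, cubic for $D=2$) | $0$ and the $D$ unit vectors | $D+1$ | $(2d-1)/d^2$ |
| body-centred | $\{-1,1\}^D$ | $2^D$ | $(3/4)^D$ |
| spread-out, range $L$ | $\{-L,\dots,L\}^D$ | $(2L+1)^D$ | at least $(2/3)^D$ |
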